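\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{introthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}

\newcommand{\R}{\widehat R}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\wt}{\widetilde}

\title{Which completions make a complete intersection a complete intersection?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complete intersection, completion, embedded deformation, excellent ring}
\subjclass[2020]{13J10, 13C40, 13D10, 13F40, 14M10}

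\begin{document}

\begin{abstract}
Heitmann and Jorgensen found a three dimensional local ring whose completion is a hypersurface but which is not a homomorphic image of a regular local ring. We determine which completions allow this, provided the residue field has at least $\aleph_2$ elements: they are all the singular complete intersections of dimension at least two, in every characteristic, isolated singularities included. Each of them is the completion of a henselian ring with no embedded deformation whatsoever, and this ring is excellent in residue characteristic zero. The hypothesis on the residue field cannot be dropped. Indeed, the statement that every local ring with completion $\mathbf C[[x,y,z]]/(xy-z^2)$ is a homomorphic image of a regular local ring is equivalent to the continuum hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, rings are commutative and local rings are Noetherian. Following Grothendieck \cite[IV.19.3.1]{ega}, we call a local ring $R$ a \emph{complete intersection} when its completion $\R$ can be presented as a regular local ring modulo a regular sequence. When $R$ itself can be so presented we call it, as in \cite{HJ}, an \emph{absolute} complete intersection. For a complete intersection this is the same as being a homomorphic image of a regular local ring \cite[IV.19.3.2]{ega}.

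Heitmann and Jorgensen \cite{HJ} proved that every one dimensional complete intersection domain is absolute, and they constructed a domain with completion $\mathbf R[[x,y,z,w]]/(x^2+y^2)$ which is not. Their ring is not excellent, and their argument needs uncountably many curves inside the singular locus. They left open the cases of dimension two, of one dimensional rings with zerodivisors, and of excellent rings. On the positive side there is also Gabber's theorem that $F$-finite Noetherian rings are quotients of regular rings; see \cite[Remark 13.6]{Ga} and \cite{BBST}.

In this paper we fix the completion, in the spirit of \cite{He}, and ask which singularities can occur in such an example. Recall that an \emph{embedded deformation} of $R$ is a local ring $(Q,\q)$ together with a nonzerodivisor $f\in\q^2$ such that $Q/fQ\cong R$.

\begin{mainthm}
Let $T$ be a complete local complete intersection whose residue field $k$ has at least $\aleph_2$ elements. The following are equivalent.
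\begin{enumerate}
\item Every local ring with completion $T$ is a homomorphic image of a regular local ring.
\item $T$ is regular or $\dim T\le 1$.
\end{enumerate}
If \textup{(2)} fails, then $T$ is the completion of a henselian local ring which has no embedded deformation, and which is excellent if $\Char k=0$.
\end{mainthm}

Thus even the ordinary double point $k[[x,y,z]]/(xy-z^2)$ is the completion of a ring which is not a quotient of a regular local ring. Also, however large the codimension of $T$, one can arrange that not a single one of its equations descends.

The substance of the paper is the construction in Section 2, which applies to every complete local ring of depth at least two with a large residue field. Section 1 supplies the implication (2)$\Rightarrow$(1), and the positive result needed to see that the hypothesis on $k$ cannot be dropped: for reduced singular surfaces over $\mathbf R$ or $\mathbf C$, condition (1) is equivalent to the continuum hypothesis (Corollary \ref{CH}). We do not obtain a full classification when $|k|\le\aleph_1$. In particular, if the continuum hypothesis holds, the example of \cite{HJ} is not a special case of ours.

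Both sections work with first order thickenings. An \emph{infinitesimal deformation} of $R$ will mean a local ring $(S,\n)$ together with an element $F\in\n^2$ such that $S/FS\cong R$ and $(0:_SF)=FS$. An embedded deformation $(Q,f)$ gives one, namely $S=Q/f^2Q$. We write $L_{B/A}$ for the cotangent complex and $L_R$ for $L_{R/\mathbf Z}$. The next theorem is what links the two sections to our question. Its second part builds the regular ring as an inverse limit of thickenings, as is done in \cite{HJ}, but it obtains the thickenings from obstruction theory.

\begin{introthm}
Let $(R,\m,k)$ be a complete intersection.
\begin{enumerate}
\item If $R$ is absolute and not regular, then $R$ has an embedded deformation, and hence an infinitesimal deformation.
\item If $\Ext^2_R(L_R,N)=0$ for every $R$-module $N$, then $R$ is absolute.
\end{enumerate}
\end{introthm}

\begin{proof}
For (1), write $R=Q/(f_1,\dots,f_c)$ with $(Q,\q)$ regular and $f_1,\dots,f_c$ a regular sequence in $\q^2$. Then $c\geq1$, and $Q/(f_2,\dots,f_c)$ is an embedded deformation.

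For (2), let $e$ be the embedding dimension of $R$ and set $c=e-\dim R$. Write $\R=Q/K$ with $(Q,\q)$ complete regular of dimension $e$, so that $K/\q K\cong k^c$. The preimage $S'$ of $R$ in $Q/\q K$ is a square zero extension of $R$ by $k^c$. Its completion is $Q/\q K$ by the five lemma, so it has embedding dimension $e$. Square zero extensions of $R$ by $N$ are classified by $\Ext^1_R(L_R,N)$ \cite[III.1.2.3]{Il}, and $\Ext^2_R(L_R,\m R^c)=0$. Hence there is a square zero extension $S_2$ of $R$ by $R^c$ with $S_2/\m R^c\cong S'$. It too has embedding dimension $e$.

Set $\Lambda_j=\mathbf Z[\epsilon_1,\dots,\epsilon_c]/(\epsilon)^j$, and make $S_2$ a $\Lambda_2$-algebra by sending the $\epsilon_i$ to the basis of $R^c$. Suppose we have a $\Lambda_j$-algebra $S_j$ whose $\epsilon$-adic associated graded ring is $\Lambda_j\otimes_{\mathbf Z}R$. For $i>0$ we have $\Tor_i^{\Lambda_j}(\Lambda_j\otimes_{\mathbf Z}R,\mathbf Z)=0$, and so $\Tor_i^{\Lambda_j}(S_j,\mathbf Z)=0$ by the spectral sequence of the filtration. Therefore $L_{S_j/\Lambda_j}\otimes^{\mathbf L}_{S_j}R\simeq L_R$. Let $N=(\epsilon)^j/(\epsilon)^{j+1}\otimes_{\mathbf Z}R$. The obstruction to extending $S_j$ by $N$, compatibly with $\Lambda_{j+1}\to\Lambda_j$, lies in $\Ext^2_{S_j}(L_{S_j/\Lambda_j},N)=\Ext^2_R(L_R,N)=0$ \cite[III.2.1.2.3]{Il}. This gives $S_{j+1}$, with associated graded ring $\Lambda_{j+1}\otimes_{\mathbf Z}R$.

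The ring $S=\varprojlim S_j$ is $\epsilon$-adically complete with associated graded ring $R[\epsilon_1,\dots,\epsilon_c]$. So $S$ is Noetherian and local, the $\epsilon_i$ form a regular sequence, and $S/(\epsilon)S=R$. Its dimension is $\dim R+c=e$ and its embedding dimension is that of $S_2$. Thus $S$ is regular.
\end{proof}

\section{Small complete intersections are absolute}

Here we verify the hypothesis of part (2) of the theorem in the introduction for rings of small dimension or small cardinality. We say that a complex has projective dimension at most one if it is quasi-isomorphic to a complex of projective modules in homological degrees $1$ and $0$.

We use the following known facts. A flat module over a Noetherian ring of dimension $d$ has projective dimension at most $d$ \cite[II.3.2.7]{RG}, and a countably presented flat module has projective dimension at most one \cite{Je}. Projectivity descends along faithfully flat maps \cite{RG}, \cite[Tag 05A9]{St}. If $A\to B$ is a regular homomorphism, then $L_{B/A}\simeq\Omega_{B/A}$ and this module is flat \cite[Suppl\'ement]{An1}. If $A\to B$ is flat and local and $B$ is a complete intersection, then so are $A$ and the local rings of all the fibers \cite{Av1}, and $H_i(L_{B/A}\otimes^{\mathbf L}_BN)=0$ for all $i\ge2$ and all $B$-modules $N$ \cite[(1.2) and \S5]{Av2}.

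\begin{lemma}\label{pd}
Let $R$ be a complete intersection. If $\dim R\le1$ or $R$ is countable, then $L_R$ has projective dimension at most one.
\end{lemma}

\begin{proof}
Write $\R=Q/K$, where $Q$ is a power series ring over a field of characteristic zero or over a complete discrete valuation ring whose maximal ideal is generated by a prime number. Then $\mathbf Z\to Q$ is regular and $K$ is generated by a regular sequence, so $L_{\R/Q}\simeq K/K^2[1]$. Let $N$ be an $\R$-module. The transitivity triangles of $\mathbf Z\to R\to\R$ and $\mathbf Z\to Q\to\R$ show that both maps
\[
H_i(L_R\otimes^{\mathbf L}_RN)\to H_i(L_{\R}\otimes^{\mathbf L}_{\R}N)\to H_i(K/K^2[1]\otimes^{\mathbf L}_{\R}N)
\]
are injective for $i\ge1$. Form the exact triangle
\[
K/K^2\to G\to L_R\otimes_R\R\to K/K^2[1].
\]
Then $H_i(G\otimes^{\mathbf L}_{\R}N)=0$ for all $i\neq0$ and all $N$, so $G$ is a flat $\R$-module.

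If $R$ is countable, the exact sequence $K/K^2\to G\to\Omega_{R/\mathbf Z}\otimes_R\R\to0$ shows that $G$ is countably generated, hence countably presented. So under either hypothesis $G$ has projective dimension at most one. As $K/K^2$ is free, the same is true of $L_R\otimes_R\R$. Represent $L_R$ by a complex of free modules $L_i$, $i\geq 0$. This complex is exact in degrees $\ge2$, and the cokernel of $L_2\to L_1$ becomes projective over $\R$. By descent that cokernel is projective.
\end{proof}

Call a local homomorphism \emph{inert} if it is flat and the maximal ideal of the source generates the maximal ideal of the target. The next lemma, which is needed in both sections, provides countable inert subrings by way of the L\"owenheim--Skolem theorem.

\begin{lemma}\label{elem}
Let $R'$ be an elementary subring of a local ring $R$. Then $R'$ is a local ring, $R'\to R$ is inert, the extension of residue fields is separable, and prime ideals of $R'$ extend to prime ideals of $R$.
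\end{lemma}

\begin{proof}
Each of the following is a first order property of a tuple of given length: to be a unit; to lie in the ideal generated by a given tuple; to generate the maximal ideal; to generate a prime ideal; to generate the module of relations on a given tuple; to have residues which are linearly independent over the $p$th powers.

By the first, $R'$ is quasi-local and $R'\to R$ is local. By the second, $IR\cap R'=I$ for finitely generated ideals $I$, so $R'$ is Noetherian. The third and fourth give the assertions about maximal and prime ideals. The fifth gives flatness by the equational criterion, and the last gives separability by Mac\,Lane's criterion.
\end{proof}

\begin{thm}\label{positive}
A complete intersection $R$ is absolute in each of the following cases.
\begin{enumerate}
\item $\dim R\le1$.
\item $\mathbf Q\subseteq R$, $|R|\le\aleph_1$, and for each prime $\p$ there is $a\notin\p$ such that $(R/\p)_a$ is regular.
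\end{enumerate}
\end{thm}

\begin{proof}
It suffices to show that $\Ext^2_R(L_R,-)=0$. In case (1) this follows from Lemma \ref{pd}.

In case (2), write $R$ as the union of a continuous chain of countable elementary subrings $R_\alpha$, $\alpha<\omega_1$. Choose them so that whenever a prime $\p$ of $R$ is generated by elements of $R_\alpha$, an element $a$ as in (2) lies in $R_\alpha$. By Lemma \ref{elem}, $R_\alpha\to R$ is flat and each of its fibers is a localization of one of the regular rings $(R/\p)_a$. As the characteristic is zero, $R_\alpha\to R$ is regular. By faithfully flat descent so is $R_\alpha\to R_{\alpha+1}$.

It follows that $L_{R/R_0}\simeq\Omega_{R/R_0}$, and that this module is the union of the continuous chain of submodules $\Omega_{R_\alpha/R_0}\otimes_{R_\alpha}R$. The successive quotients $\Omega_{R_{\alpha+1}/R_\alpha}\otimes_{R_{\alpha+1}}R$ are flat and countably presented. By Auslander's lemma \cite[Proposition 3]{Au}, $\Omega_{R/R_0}$ has projective dimension at most one. Since $R_0$ is a countable complete intersection, so does $L_{R_0}\otimes_{R_0}R$, by Lemma \ref{pd}. The transitivity triangle of $\mathbf Z\to R_0\to R$ finishes the proof.
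\end{proof}

\begin{cor}\label{small}
Let $R$ be a complete intersection with $\mathbf Q\subseteq R$ and $|R|\le\aleph_1$. If $R$ is excellent, or if $\R$ is reduced of dimension two, then $R$ is absolute.
\end{cor}

\begin{proof}
We check the last condition in Theorem \ref{positive}(2). It holds in excellent rings, and it holds for any prime with $\dim R/\p\le1$. Suppose $\R$ is reduced of dimension two and $\p$ is minimal. The singular locus of $\R$ is closed and contains no minimal prime, so it is finite. By faithful flatness $R$ is reduced and has only finitely many singular primes. Choose $a\notin\p$ lying in all of these and in all the other minimal primes. Then $(R/\p)_a=R_a$ is regular.
\end{proof}

\section{Every singularity of dimension at least two occurs}

In this section $T$ is any complete local ring of depth at least two whose residue field $k$ has at least $\aleph_2$ elements. We construct a ring $R$ with completion $T$ which has no infinitesimal deformation.

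The idea is as follows. Let $D$ be a matrix of relations on generators $a_1,\dots,a_e$ of the maximal ideal, and let $\sigma(w)=\sum w^nt_n$ be a vector of power series with generic coefficients. We put the entries of $D\sigma(w)$ into $R$, for many values of $w$, and we add little else. In a deformation $S$ the relations $D$ fail to lift, and a row vector $\chi$ measures the failure. Now $D\sigma(w)$ has an obvious lift to $\widehat S$. It must also have a lift to $S$, and the difference of the two satisfies some congruences. Taking the coefficient of $t_n$ in these, we arrive at equations $w^n\xi=\sum a_iH^i(w)$, in which $\xi$ is a minimal generator of a certain module and $H^i(w)\equiv H^i(w')$ modulo $w-w'$. This would be absurd if the $H^i$ were polynomials in $w$. The difficulty is that each congruence holds only for large $n$. The size of $k$ gives us a finite grid of pairs $(w,w')$ on which one value of $n$ serves, and depth two allows us to interpolate on that grid.

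The strategy of confronting the lift of one element with uncountably many congruences comes from \cite{HJ}. There the congruences are read off at singular curves. Ours are taken modulo the elements $w-w'$, and this is why isolated singularities cause no trouble.

We begin by fixing notation. For a local ring $E$ and a set $X$ of indeterminates, $E(X)$ is the localization of $E[X]$ at the extension of the maximal ideal. It is an inert extension of $E$. We use freely that a directed union of local rings along inert maps is again Noetherian, and is inert over each of them \cite[$0_{\mathrm{III}}$.10.3.1.3]{ega}.

Let $A_0$ be the completion of a countable elementary subring of $T$. By Lemma \ref{elem}, $A_0\to T$ is inert and $k$ is separable over the countable residue field $k_0$ of $A_0$. Partition a transcendence basis of $k$ over $k_0$ as $\Sigma\sqcup\Theta$, with $\Theta$ countably infinite, so that $|\Sigma|\ge\aleph_2$. Regarding $\Sigma$ and $\Theta$ as sets of indeterminates, let
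\[
A=A_0(\Sigma),\qquad B=\widehat{A(\Theta)},
\]
and let $\m$ be the maximal ideal of $A$. The elements of $\Sigma$ and their nonzero differences are units of $A$. As $A$ has the same depth as $T$, we may fix an $A$-regular sequence $x,y\in\m$.

Let $\ba=(a_1,\dots,a_e)$ be a row of minimal generators of $\m$, and choose a matrix $D$ such that
\[
A^b\xrightarrow{\ D\ }A^e\xrightarrow{\ \ba\ }A
\]
is exact. Let $Z$ be the kernel of $D$, a module of columns of length $b$. Let $M$ be the span of the rows of $D$. Note that $MZ=0$. At a nonmaximal prime $\ba$ becomes surjective, so the cokernel of $D$ becomes free, and $M$ becomes a direct summand of the module of all rows of length $b$.

Arrange the elements of $\Theta$ into columns $t_0,t_1,t_2,\dots$ of length $b$, with entries $t_{n\beta}$. Let $P$ be the $A$-module of all sequences $v=(v_n)_{n\ge0}$ of rows of length $b$ over $A$ such that
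\[
v_n\to0\ \text{ in the $\m$-adic topology},\qquad v_n\in M\ \text{ for all large } n .
\]
For $v\in P$ set $\ell(v)=\sum_nv_nt_n\in B$.

Finally let $Y=\Hom_A(Z,B)$. This is the kernel of a map between finite free $B$-modules, so $x,y$ is a regular sequence on $Y$ whenever $Y\ne0$. The partial derivatives $\partial/\partial t_{n\beta}$ extend by continuity to $B$, and we define $A$-linear derivations $\delta_n\colon B\to Y$ by
\[
\delta_n(g)(z)=\sum_\beta z_\beta\,\frac{\partial g}{\partial t_{n\beta}}\qquad(g\in B,\ z\in Z).
\]
Since $\delta_n(\ell(v))(z)=v_nz$ and $MZ=0$, we have
\begin{equation}\label{kill}
\delta_n(\ell(v))=0\quad\text{for all large $n$, for each } v\in P .
\end{equation}

A finite subset of $P$ will be called \emph{independent} if its reduction modulo $\m$, taken entry by entry, is linearly independent over $A/\m$. Our first lemma is what makes the final ring Noetherian. It says in effect that $P$ is a flat Mittag-Leffler module in the sense of \cite{RG}, and the proof is the usual argument with content modules.

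\begin{lemma}\label{content}
Every finite subset of $P$ lies in the span of a finite independent subset.
\end{lemma}

\begin{proof}
Let $v^1,\dots,v^m\in P$, and let $N_n$ be the $m\times b$ matrix with rows $v^1_n,\dots,v^m_n$. Let $U\subseteq A^m$ be generated by the columns of all the $N_n$, and let $\Gamma$ be an $m\times d$ matrix whose columns generate $U$ minimally. Let $\mathcal A$ be the module of $m\times b$ matrices with columns in $U$ and rows in $M$. Let $\mathcal B\subseteq\mathcal A$ consist of the products $\Gamma N'$, where $N'$ has its rows in $M$.

Localize at a nonmaximal prime, and let the square matrix $\Pi$, acting on the right, be a projection onto $M$. An element $N$ of $\mathcal A$ has the form $\Gamma N'$ for some matrix $N'$, and then $N=N\Pi=\Gamma(N'\Pi)$. Hence $\mathcal A/\mathcal B$ has finite length. By the Artin--Rees lemma there is $q$ such that, for every $j$, each element of $\mathcal A$ with entries in $\m^{j+q}$ lies in $\m^j\mathcal B$.

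Now $N_n\to0$ and $N_n\in\mathcal A$ for large $n$. So we can write $N_n=\Gamma N_n'$ for every $n$, in such a way that $N'_n\to0$ and $N'_n$ has its rows in $M$ for large $n$. The rows of the $N'_n$ then form $d$ elements of $P$ whose span contains the $v^i$. The columns of the $\Gamma N'_n$ generate $U$, and $\Gamma$ induces an isomorphism $(A/\m)^d\to U/\m U$. Thus the columns of the $N'_n$ span $(A/\m)^d$, which says that our $d$ elements are independent.
\end{proof}

\begin{lemma}\label{C}
There is a henselian local subring $C$ of $B$, containing $A$ and $\ell(P)$, such that $A\to C$ is inert, $\widehat C=B$, and each element of $C$ is killed by $\delta_n$ for all large $n$.
\end{lemma}

\begin{proof}
Let $V=\{v^1,\dots,v^d\}$ be independent. The residues of the $\ell(v^i)$ are linearly independent linear forms in $\Theta$ over $A/\m$, so they are algebraically independent. Hence $X_i\mapsto\ell(v^i)$ defines a local homomorphism $A(X_1,\dots,X_d)\to B$. Both rings are flat over $A$ and become fields modulo $\m$, so this map is inert by the fiberwise criterion for flatness. Its extension to the henselization of $A(X_1,\dots,X_d)$ is also inert, hence injective. Let $C_V\subseteq B$ be the image.

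If $V$ lies in the span of another independent set $V'$, then $C_V\subseteq C_{V'}$ because $C_{V'}$ is henselian. The inclusion is inert because $B$ is inert over both rings. By Lemma \ref{content} the $C_V$ form a directed family whose union $C$ contains $\ell(P)$. So $C$ is a henselian local ring, and $A\to C\to B$ are inert. Sequences with finite support lie in $P$, so $\Theta\subseteq C$. Thus $C$ and $B$ have the same residue field, and $\widehat C=B$.

For large $n$, the derivation $\delta_n$ vanishes on $A[\ell(V)]$ by \eqref{kill}. It then vanishes on $C_V$, which is a direct limit of \'etale $A[\ell(V)]$-algebras.
\end{proof}

The residue field $k_0(\Sigma\cup\Theta)$ of $C$ is a subfield of $k$ over which $k$ is algebraic. We enlarge it to $k$ in the standard way \cite[$0_{\mathrm{III}}$.10.3.1]{ega}. Well-order $k$ and start from $C$. At a successor stage, adjoin formally a root of a monic lift of the minimal polynomial of the next element of $k$ over the current residue field. At a limit stage, take the union. Let $R$ be the resulting local ring. It is inert and integral over $C$, and its residue field is $k$. Each successor stage is a free module over the preceding one, with a basis containing $1$, so $R$ is a free $C$-module.

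\begin{lemma}\label{R}
The ring $R$ is henselian and $\R\cong T$. If $\Char k=0$, then $R$ is excellent.
\end{lemma}

\begin{proof}
A local ring which is integral over a henselian local ring is henselian. Both $\R$ and $T$ are inert over $A_0$, with the same separable residue field extension $k_0\subseteq k$. So $T$ is formally smooth over $A_0$ \cite[$0_{\mathrm{IV}}$.19.7.1]{ega}, and the identity of $k$ lifts to an $A_0$-algebra map $T\to\R$. This map is an isomorphism, since both associated graded rings are $\gr(A_0)\otimes_{k_0}k$.

Suppose $\Char k=0$. We claim that if a local $\mathbf Q$-algebra $E$ is a directed union of local G-rings $E_\lambda$ along inert maps, then $E$ is a G-ring. Each $E_\lambda\to\widehat E$ is formally smooth, and hence regular by Andr\'e's theorem \cite{An2}. A prime $\p$ of $E$ is generated by $\p\cap E_\lambda$ for some $\lambda$. The formal fiber of $E$ at $\p$ is then a localization of a fiber of $E_\lambda\to\widehat E$, so it is regular. This proves the claim.

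Complete local rings are G-rings, and the property passes to algebras essentially of finite type and to henselizations. So the claim shows in turn that $A$, $C$, and all the stages in the construction of $R$ are G-rings. As $R$ is a henselian G-ring, $\R/\p\R$ is a domain for every prime $\p$ \cite[IV.18.9.2]{ega}. Hence $R$ is universally catenary \cite[Theorem 31.6]{Ma}, and so excellent.
\end{proof}

It remains to show that $R$ does not deform. In the next two lemmas we assume that $(S,\n)$ and $F$ are an infinitesimal deformation of $R$. We have $FS\cong R$ and $F\widehat S\cong\R$, so the product $Fh\in\widehat S$ makes sense for $h\in\R$. Since $F\widehat S\cap S=FS$,
\begin{equation}\label{inS}
Fh\in S\quad\text{if and only if}\quad h\in R .
\end{equation}
Choose lifts $\wt\ba$ and $\wt D$ of $\ba$ and $D$ to $S$. As $\ba D=0$, there is a unique row $\chi$ of length $b$ over $R$ with
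\[
\wt\ba\wt D=F\chi .
\]
This $\chi$ is a component of Eisenbud's operator \cite{Ei}. The elements $z_j$ below are boundaries in Tate's resolution \cite{Ta}, and the lemma is a close relative of Dutta's theorem that syzygies of the residue field of a singular ring have no free summands \cite{Du}.

\begin{lemma}\label{chi}
The map $Z\to R$, $z\mapsto\chi z$, does not lie in $\m\Hom_A(Z,R)$.
\end{lemma}

\begin{proof}
As $R$ is inert over $A$, the $a_i$ generate $\m R$ minimally and the columns of $D$ generate their relations over $R$. Also $\Hom_A(Z,R)=\Hom_R(Z_R,R)$, where $Z_R$ is the kernel of $D\colon R^b\to R^e$.

Since $F\in\n^2$, the $\wt a_i$ generate $\n$, and $F=\wt\ba\wt f$ for a column $\wt f$ with entries in $\n$. Its image $f\in R^e$ is nonzero, for otherwise $F\in\n F$ and $F=0$. Let $\mathbf e_1,\dots,\mathbf e_e$ be the standard basis of $R^e$. Choose $\tau$ and $\kappa_{ji}$ in $R^b$ with
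\[
D\tau=f,\qquad D\kappa_{ji}=a_j\mathbf e_i-a_i\mathbf e_j,\qquad\kappa_{ji}=-\kappa_{ij},\qquad\kappa_{ii}=0 .
\]
If $u\in R^b$ and $\wt r$ is any lift of $Du$, then $F\chi u\equiv\wt\ba\wt r$ modulo $\n F$. It follows that $\chi\tau\equiv1$ and $\chi\kappa_{ji}\equiv0$ modulo $\m R$. Set $z_j=a_j\tau-\sum_if_i\kappa_{ji}$. Using $\sum a_if_i=0$ and $f_i\in\m R$, we find
\[
Dz_j=0,\qquad\sum_jf_jz_j=0,\qquad\chi z_j\equiv a_j\pmod{\m^2R}.
\]
Suppose that $\chi=\sum a_i\lambda_i$ on $Z_R$, with $\lambda_i\in\Hom_R(Z_R,R)$. The congruence shows that the matrix $(\lambda_i(z_j))$ is the identity modulo $\m R$, so it is invertible. But $\sum_j\lambda_i(z_j)f_j=0$ for every $i$. Hence $f=0$, a contradiction.
\end{proof}

For $w\in\m$, let $\sigma(w)=\sum_nw^nt_n$, a column over $B\subseteq\R$.

\begin{lemma}\label{errors}
There are columns $h(w)\in\R^e$, for $w\in\m$, such that for all $w,w'\in\m$
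\begin{enumerate}
\item $\chi\sigma(w)+\ba h(w)\in R$, and
\item $h(w)-h(w')\in R^e+(w-w')\R^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose lifts $\wt w$ and $\wt t_n$ to $S$, and set $\wt\sigma(w)=\sum\wt w^n\wt t_n$, a column over $\widehat S$. The entries of $D\sigma(w)$ lie in $\ell(P)\subseteq R$, so they can be lifted to $S$. Thus there is $h(w)\in\R^e$ such that
\[
g(w)=\wt D\wt\sigma(w)+Fh(w)\in S^e .
\]
Now $\wt\ba g(w)=F(\chi\sigma(w)+\ba h(w))$ lies in $S$, and (1) follows from \eqref{inS}.

Next let $\wt\rho=\sum_n\bigl(\sum_{i+j=n-1}\wt w^i\wt w'^j\bigr)\wt t_n$, so that $\wt\sigma(w)-\wt\sigma(w')=(\wt w-\wt w')\wt\rho$. The image of $\wt D\wt\rho$ in $\R^e$ again has its entries in $\ell(P)$. So $g'=\wt D\wt\rho+Fh'$ lies in $S^e$ for some $h'\in\R^e$. Then
\[
F\bigl(h(w)-h(w')-(w-w')h'\bigr)=g(w)-g(w')-(\wt w-\wt w')g'\in S^e,
\]
and (2) follows from \eqref{inS}.
\end{proof}

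We will use only the values $w=x/s$ and $w'=y/r$, with $s,r\in\Sigma$. Given subsets $E,E'\subseteq\Sigma$, a \emph{compatible family} $H$ on $E\times E'$ consists of elements $H_s\in Y$ for $s\in E$ and $H'_r\in Y$ for $r\in E'$, such that
\[
H_s-H'_r\in(x/s-y/r)Y\qquad\text{for all } s\in E,\ r\in E' .
\]
The following lemma is where depth two is used. It rests on the familiar fact that a function on a grid which is polynomial of bounded degree in each variable separately is a polynomial; compare \cite{Pa}.

\begin{lemma}\label{grid}
Let $n\geq0$ and $|E|=|E'|=2n+1$. Suppose that $\xi\in Y$ and that $H^1,\dots,H^e$ are compatible families on $E\times E'$ with $\sum_ia_iH^i_s=(x/s)^n\xi$ for all $s\in E$. Then $\xi\in\m Y$.
\end{lemma}

\begin{proof}
Let $I=(x,y)A$ and $\overline Y=Y/IY$. As $x,y$ is regular on $Y$, we have $\gr_IY=\overline Y[X_1,X_2]$, where $X_1,X_2$ correspond to $x,y$. For $0\le i,j\le d$ and $c\in Y$, the formulas
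\begin{equation}\label{model}
H_s=s^iy^j(x/s)^{d-j}c,\qquad H'_r=r^jx^i(y/r)^{d-i}c
\end{equation}
define a compatible family, since both elements are congruent to $s^ir^j(x/s)^dc$ modulo $(x/s-y/r)Y$. We call it a \emph{model family} of degree $d$.

\medskip
\noindent\emph{Claim.} Let $d\le n$. A compatible family $H$ with all its members in $I^dY$ is congruent modulo $I^{d+1}Y$ to a sum of model families of degree $d$.
\medskip

Let $g_s,g'_r\in\overline Y[X_1,X_2]$ be the forms of degree $d$ defined by $H_s,H'_r$. Since $X_1/s-X_2/r$ is a nonzerodivisor on $\gr_IY$, compatibility implies that $g_s-g'_r$ is a multiple of it. Hence $g_s(s,r)=g'_r(s,r)$.

Choose $E_0\subseteq E$ with $d+1$ elements. Differences of distinct elements of $\Sigma$ are units, so Lagrange interpolation gives a polynomial
\[
\phi=\sum_{0\le i,j\le d}\overline c_{ij}X_1^iX_2^j\in\overline Y[X_1,X_2]
\]
with $\phi(s,X_2)=g_s(s,X_2)$ for $s\in E_0$. For $r\in E'$, the polynomials $\phi(X_1,r)$ and $g'_r(X_1,r)$ have degree at most $d$ and agree on $E_0$, so they are equal. Consequently, for every $s\in E$, the polynomials $\phi(s,X_2)$ and $g_s(s,X_2)$ agree on $E'$, so they too are equal.

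Lift the $\overline c_{ij}$ to $Y$ and add up the corresponding families \eqref{model}. The forms of degree $d$ defined by this sum become $\phi(s,X_2)$ on setting $X_1=s$, and $\phi(X_1,r)$ on setting $X_2=r$, respectively. A form of given degree is determined by setting one variable equal to a unit. So these forms are $g_s$ and $g'_r$, and the claim is proved.

By induction on $d$, every compatible family is congruent modulo $I^{n+1}Y$ to a sum of model families of degrees at most $n$. In the first formula of \eqref{model} the exponent of $s$ is $i+j-d$. It lies between $-n$ and $n$, and it equals $-n$ only when $d=n$ and $i=j=0$, in which case $H_s=s^{-n}x^nc$. Applying this to $H^1,\dots,H^e$, we obtain $\eta\in\m Y$ and $c_m\in Y$ such that
\[
s^{-n}x^n\xi\equiv s^{-n}x^n\eta+\sum_{m=1-n}^{n}s^mc_m\pmod{I^{n+1}Y}\qquad\text{for all } s\in E .
\]
The Vandermonde matrix $(s^m)$, with $s\in E$ and $-n\le m\le n$, is invertible over $A$. Hence $x^n(\xi-\eta)\in I^{n+1}Y$. The description of $\gr_IY$ now gives $\xi-\eta\in IY$, and so $\xi\in\m Y$.
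\end{proof}

The last lemma is the only one which uses the size of $k$. It is a counting argument of the kind found in \cite{EH}.

\begin{lemma}\label{count}
For any function $\nu\colon\Sigma\times\Sigma\to\mathbf N$ there are an integer $n$ and subsets $E,E'\subseteq\Sigma$, each with $2n+1$ elements, such that $\nu$ is identically $n$ on $E\times E'$.
\end{lemma}

\begin{proof}
Fix $\Sigma_1\subseteq\Sigma$ of cardinality $\aleph_1$. For each $r\in\Sigma$, the function $\nu(-,r)$ takes some value $n_r$ infinitely often on $\Sigma_1$. Choose $E_r\subseteq\Sigma_1$ with $2n_r+1$ elements on which it takes this value. There are only $\aleph_1$ possibilities for the pair $(n_r,E_r)$, while $|\Sigma|\ge\aleph_2$. So some pair $(n,E)$ occurs for infinitely many $r$, and any $2n+1$ of these will do for $E'$.
\end{proof}

\begin{thm}\label{negative}
Let $T$ be a complete local ring of depth at least two whose residue field $k$ has at least $\aleph_2$ elements. Then $T$ is the completion of a henselian local ring $R$ which has no infinitesimal deformation, and hence no embedded deformation. If $\Char k=0$, then $R$ is excellent.
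\end{thm}

\begin{proof}
Let $R$ be the ring of Lemma \ref{R}, and suppose it has an infinitesimal deformation. Let $\chi$ and $h(w)$ be as above.

A basis of $R$ over $C$ decomposes $\Hom_A(Z,R)$ as a direct sum of copies of $\Hom_A(Z,C)$. So by Lemma \ref{chi} there is a $C$-linear map $\pi\colon R\to C$ such that the homomorphism $\xi\colon z\mapsto\pi(\chi)z$ is not in $\m\Hom_A(Z,C)$. Since $Y=\Hom_A(Z,C)\otimes_CB$ and $B$ is faithfully flat over $C$, we have
\[
\xi\notin\m Y .
\]
Extend $\pi$ by continuity to a $B$-linear map $\R\to B$. The maps $\delta_n\pi\colon\R\to Y$ are $A$-linear, and by Lemma \ref{C} each element of $R$ is killed by all but finitely many of them.

Let $s,r\in\Sigma$. By Lemma \ref{errors}(2) there is $u\in R^e$ with $h(x/s)-h(y/r)-u\in(x/s-y/r)\R^e$. Choose an integer $\nu(s,r)$ such that $\delta_{\nu(s,r)}\pi$ kills the following finitely many elements of $R$: the entries of $\chi$, the entries of $u$, and $\chi\sigma(x/s)+\ba h(x/s)$. Let $n,E,E'$ be given by Lemma \ref{count}. For $1\le i\le e$, $s\in E$ and $r\in E'$, define
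\[
H^i_s=-\delta_n\pi\bigl(h_i(x/s)\bigr),\qquad H'^{\,i}_r=-\delta_n\pi\bigl(h_i(y/r)\bigr).
\]
Because $\delta_n\pi$ kills the entries of each $u$, these are compatible families on $E\times E'$. Because it kills the entries of $\chi$, the Leibniz rule gives
\[
\delta_n\pi(\chi\sigma(w))=\sum_\beta\pi(\chi_\beta)\,\delta_n(\sigma_\beta(w))=w^n\xi\qquad(w\in\m).
\]
Because it kills $\chi\sigma(x/s)+\ba h(x/s)$, we conclude that $\sum_ia_iH^i_s=(x/s)^n\xi$ for all $s\in E$. Lemma \ref{grid} now yields $\xi\in\m Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $T$ is regular, so is every local ring with completion $T$. If $\dim T\le1$, apply Theorem \ref{positive}(1). In the remaining case $T$ is singular and, being Cohen--Macaulay, has depth at least two. The ring $R$ of Theorem \ref{negative} is then a singular complete intersection with no embedded deformation. By part (1) of the theorem in the introduction it is not absolute, so it is not a homomorphic image of a regular local ring.
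\end{proof}

\begin{remark}
One cannot ask for an excellent ring in all characteristics. If $T$ has characteristic $p$ and $k$ is perfect, then every excellent local ring with completion $T$ is $F$-finite \cite{Ku}, and so is a quotient of a regular local ring by Gabber's theorem.
\end{remark}

We end by showing that the Main Theorem cannot be proved with $\aleph_1$ in place of $\aleph_2$. The statement is reminiscent of Osofsky's results relating homological dimension to the continuum hypothesis \cite{Os}.

\begin{cor}\label{CH}
Let $T$ be a singular complete local complete intersection of dimension at least two, with residue field $\mathbf R$ or $\mathbf C$. Then every excellent local ring with completion $T$ is a homomorphic image of a regular local ring if and only if the continuum hypothesis holds. If $T$ is reduced of dimension two, the same is true with the word ``excellent'' omitted.
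\end{cor}

\begin{proof}
Both $T$ and its residue field have cardinality $2^{\aleph_0}$. If $2^{\aleph_0}\ge\aleph_2$, the Main Theorem provides an excellent counterexample. If $2^{\aleph_0}=\aleph_1$, then every local ring with completion $T$ contains $\mathbf Q$ and has at most $\aleph_1$ elements, and Corollary \ref{small} applies.
\end{proof}

\end{document}
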